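\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{definition}
\newtheorem{exa}{Example}

\title{Real Conics and Rapidly Increasing Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Brugall\'e and Puignau: the conics
meeting a generic configuration of linear subspaces of $\RP^n$, when finite
in number, can all be real. It is enough to define the subspaces by
equations whose coefficients increase rapidly. The proof uses neither
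tropical geometry nor stable maps, and the conics are never counted.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Rational curves of degree $d$ in $\CP^n$ depend on $(n+1)d+n-3$ parameters,
and meeting a linear subspace of codimension $l$ uses up $l-1$ of them. Let
$\omega=\{L_1,\dots,L_\gamma\}$ be a generic configuration of linear
subspaces whose codimensions $l_j\ge1$ satisfy
$$\sum_{j=1}^\gamma(l_j-1)=(n+1)d+n-3.$$
Then finitely many of these curves meet every $L_j$, and their number
$N_{d,n}(l_1,\dots,l_\gamma)$ is independent of $\omega$. (If some $l_j$
exceeds $n$, then $L_j$ is empty and the number is zero.) When the $L_j$ are
real, the number $N^\R_{d,n}(l_1,\dots,l_\gamma,\omega)$ of real curves among
them does vary with $\omega$. Fulton \cite{F} asked how large such numbers
can be. The problem is called \textit{maximal} if the real and complex counts
agree for some generic real $\omega$.

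Sottile \cite{S1} proved maximality for $d=1$. For $d=2$ and $n=3$ it is due
to Brugall\'e and Mikhalkin \cite{BM}; Griffin and Hauenstein \cite{GH} later
gave a certified numerical example of $8$ lines met by $92$ real conics.
Brugall\'e and Puignau settled the case $d=2$ in every dimension, and the aim
of this note is a simpler proof of their result. It will follow at once from
Proposition \ref{conics}.

\begin{thm}[Brugall\'e--Puignau \cite{BP}]\label{main}
Let $n\ge2$ and $l_1,\dots,l_\gamma\ge1$ be integers with
$$\sum_{j=1}^\gamma(l_j-1)=3n-1.$$
Then some generic configuration $\omega=\{L_1,\dots,L_\gamma\}$ of real
linear subspaces of $\CP^n$, with $\codim L_j=l_j$, satisfies
$$N^\R_{2,n}(l_1,\dots,l_\gamma,\omega)=N_{2,n}(l_1,\dots,l_\gamma).$$
\end{thm}

The proof in \cite{BP} rests on the tropical correspondence theorem
\cite{M,NS} and on floor decompositions \cite{BM}. It shows, by comparing
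recursions, that there are as many tropical solutions as complex ones.

Here we mark on the conic a point $p_j$ of each $L_j$, so that every
condition is a single linear equation on a single point. We write these
equations as the rows of a matrix, and choose its entries column by column,
each one very large in terms of the earlier ones. When the last relevant entry
tends to infinity, one marked point is pushed into the hyperplane $x_n=0$. The
equation $x_n(p_j)=0$ then splits into distinct factors, each of which defines
a smaller problem about conics or pairs of lines. Induction and the implicit
function theorem finish the proof. The only computations are the three
factorizations (\ref{f1}), (\ref{f2}) and (\ref{f3}).

\vspace{1ex}
Several of these ideas are borrowed. Obtaining real solutions from a chain of
degenerations without multiplicities is the \textit{Schubert induction} of
Sottile \cite{S2} and Vakil \cite{V2}, and Proposition \ref{spec} is a variant
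of it. Moving constraints into a hyperplane is a classical device, developed
by Caporaso and Harris \cite{CH} and, for stable maps to $\CP^n$, by Vakil
\cite{V1}. Indeed Vakil remarks in \cite[Section 2]{V2}, without giving an
argument, that reality for conics follows from \cite{V1}. Our proof is in the
spirit of that remark, but it does without the results of \cite{V1} and the
deformation theory behind them. Finally, our ordering of the coefficients is
an algebraic counterpart of the well-ordered totally decomposing
configurations of \cite{BP}, where reducible conics with a condition on the
node also serve as an auxiliary problem.

\vspace{1ex}
Section \ref{section: families} sets up the enumerative problems and the
configurations. Section \ref{section: spec} contains the induction step and
applies it to lines. Conics are treated in section \ref{section: proof}.

\section{Families of marked figures}\label{section: families}
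Schemes and maps are defined over $\R$. Points and irreducible components are
taken over $\C$. We use coordinates $[x_0:\dots:x_n]$ on $\CP^n$, and identify
the hyperplane $H=\{x_n=0\}$ with $\CP^{n-1}$.

\subsection{Enumerative problems on a family}

\begin{defn}
A family in $\CP^n$ is a reduced projective scheme $Y$ of pure dimension $m$,
together with finitely many morphisms $Y\to\CP^n$, called its marked points.
A problem on $Y$ is a list $q_1,\dots,q_m$ of marked points, with repetitions
allowed. Its solutions for an $m\times(n+1)$ matrix $A=(a_{ik})$ are the
points $\xi\in Y$ such that
\begin{equation}\label{system}
\sum_{k=0}^n a_{ik}\,x_k\bigl(q_i(\xi)\bigr)=0,\qquad i=1,\dots,m.
\end{equation}
A solution is simple if $Y$ is smooth there and the $m$ equations have
independent differentials.
\end{defn}

\begin{exa}\label{exa conics}
A \textit{conic} is a plane $\Pi\subset\CP^n$ together with the zero scheme
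$C$ of a non-zero quadratic form on $\Pi$. Conics form a $\CP^5$-bundle $X_n$
over the Grassmannian of planes, and $\dim X_n=3n-1$.

Let $T$ be a family parameterizing conics, and suppose that on no component of
$T$ is the general conic a double line. Given a finite set $J$, let $T(J)$ be
obtained from $T$ by adding marked points $p_j\in C$ for $j\in J$. These
points may coincide. The projection $T(J)\to T$ is a fibre product of flat
families of plane curves, so it is flat, and its general fibres are reduced.
Hence $T(J)$ is reduced, of pure dimension $\dim T+|J|$, and each of its
components dominates a component of $T$. It is irreducible if $T$ is
irreducible and the general conic is smooth.
\end{exa}

We need the following form of Bertini's theorem.

\begin{lem}\label{bertini}
Fix a problem on $Y$ and a nowhere dense algebraic subset $B\subset Y$. For
all complex matrices $A$ outside a proper algebraic subset, the solutions are
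simple, finite in number, and not in $B$.
\end{lem}
\begin{proof}
We may assume that $B$ contains the singular locus of $Y$. The pairs $(\xi,A)$
satisfying (\ref{system}) form a vector bundle of rank $mn$ over $Y$, which
has the same dimension as the space of matrices. The part over $B$ has smaller
dimension, so its projection misses a general $A$. The remaining part is
smooth, and a general $A$ is a regular value of its projection. This means
that the solutions are simple. They are then isolated, hence finite in number.
\end{proof}

\subsection{Rapidly increasing configurations}
We say that a property of real numbers $c_1,\dots,c_N$ holds
\textit{eventually} if
$$\exists R_1\ \forall c_1>R_1\quad\exists R_2\ \forall c_2>R_2\quad\dots\quad
\exists R_N\ \forall c_N>R_N:\quad\text{the property holds.}$$
In particular it then holds for some tuple. We will use three rules.
\begin{itemize}
\item If finitely many properties hold eventually, so does their conjunction.
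\item Variables on which a property does not depend may be inserted or deleted
anywhere in the list.
\item A non-zero complex polynomial in $c_1,\dots,c_N$ is eventually non-zero.
\end{itemize}
The first two are immediate. The third follows by induction on $N$, applied to
the leading coefficient in $c_N$.

The entries of a real matrix $A$ are always listed \textbf{column by column}:
$$a_{10},\dots,a_{m0},\quad a_{11},\dots,a_{m1},\quad\dots,\quad
a_{1n},\dots,a_{mn}.$$
By the third rule, the conclusion of Lemma \ref{bertini} holds eventually.

\begin{defn}
A family is maximal if, for each problem on it, eventually all solutions are
real.
\end{defn}

A maximal family in $\CP^{n-1}=H$ is also maximal as a family in $\CP^n$,
since the last column of $A$ does not occur in (\ref{system}).

We say that $Y$ is \textit{covered} by finitely many families $Y_\alpha$ of
the same dimension as $Y$ if there are rational maps
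$f_\alpha:Y_\alpha\dashrightarrow Y$ whose images have dense union, and such
that $p\circ f_\alpha$ is a marked point of $Y_\alpha$ for each marked point
$p$ of $Y$.

\begin{lem}\label{cover}
A family covered by maximal families is maximal.
\end{lem}
\begin{proof}
A problem on $Y$ pulls back to a problem on each $Y_\alpha$, and eventually
all solutions of all these problems are real. The union of the images of the
$f_\alpha$ contains a dense Zariski open subset of $Y$. So by Lemma
\ref{bertini}, eventually each solution on $Y$ has the form $f_\alpha(\xi)$.
Then $\xi$ is a solution on $Y_\alpha$ for the same matrix, so $\xi$ and
$f_\alpha(\xi)$ are real.
\end{proof}

\section{Specialization to a hyperplane}\label{section: spec}

\subsection{General method}
The group $\C^*$ acts on $\CP^n$ by scaling $x_n$, and fixes every point of
$H$. We call a family \textit{mobile} if it is irreducible and carries a
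non-trivial algebraic action of $\C^*$ for which the marked points are
equivariant. All families below are defined by incidence conditions in which
the only fixed object is $H$, so $\C^*$ acts on them. The action is
non-trivial as soon as it moves one of the figures.

For a marked point $p$ of an irreducible family $Y$ with $p(Y)\not\subset H$,
let $D_p\subset Y$ be the divisor with equation $x_n(p)=0$. If $D_p$ is
reduced, it is a family, with the marked points inherited from $Y$.

\begin{prop}\label{spec}
Let $Y$ be a mobile family. Suppose that $D_p$ is reduced and maximal for
every marked point $p$ with $p(Y)\not\subset H$. Then $Y$ is maximal.
\end{prop}
\begin{proof}
Let $q_1,\dots,q_m$ be a problem on $Y$. Suppose first that every $q_i$ maps
$Y$ into $H$. Then the set of solutions is a union of $\C^*$-orbits. By Lemma
\ref{bertini}, eventually this set is finite and contains no fixed point, so
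it is empty.

Otherwise, let $i$ be the largest index with $q_i(Y)\not\subset H$. The
entries of $A$ listed after $a_{in}$ do not occur in (\ref{system}). With
$\varepsilon=1/a_{in}$, the $i$-th equation reads
$$x_n(q_i)+\varepsilon\sum_{k<n}a_{ik}\,x_k(q_i)=0.$$
For $\varepsilon=0$ it defines $D_{q_i}$, and the other $m-1$ equations are
those of a problem on $D_{q_i}$, for the matrix $A$ without its $i$-th row. By
hypothesis and Lemma \ref{bertini}, eventually the solutions of this problem
are real, simple and finite in number. This property involves only entries
listed before $a_{in}$. Fix values of these entries for which it holds. It
remains to show that all solutions are real for every small real
$\varepsilon$.

At a solution $\xi$ for $\varepsilon=0$, the $m$ equations generate the
maximal ideal of the local ring of $Y$, which has dimension $m$. So $Y$ is
smooth at $\xi$ and the equations are local coordinates. Choose small disjoint
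neighbourhoods of these points $\xi$, each invariant under complex
conjugation. For small $\varepsilon$, each neighbourhood contains exactly one
solution by the implicit function theorem, and there is no other solution
because $Y$ is compact. When $\varepsilon$ is real, conjugation permutes the
solutions, and therefore fixes each of them.
\end{proof}

To check that $D_p$ is reduced we will factor its equation, and use the fact
that a sum of reduced effective Cartier divisors without common components is
reduced.

\subsection{The case of lines}\label{section: lines}
Let $r=1$ or $2$, and let $J=J_1\sqcup\dots\sqcup J_r$ be a finite set. We
denote by $P_n$ the family of figures in $\CP^n$ made of
\begin{itemize}
\item a marked point $o$;
\item lines $\ell_1,\dots,\ell_r$ through $o$;
\item a marked point $p_j\in\ell_i$ for each $i$ and each $j\in J_i$.
\end{itemize}
Points and lines may coincide. For $n\ge2$ and $S\subset\{1,\dots,r\}$, let
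$P_n^S\subset P_n$ be the family where $o\in H$, and $\ell_i\subset H$ for all
$i\in S$. These families are towers of projective bundles, so they are smooth
and irreducible. The sets $J_i$ are omitted from the notation, and statements
about $P_n$ or $P_n^S$ refer to all choices of these sets, with $r$ fixed.

The family $P_1$ is a product of copies of $\CP^1$, and each equation in
(\ref{system}) is linear on one factor. A finite set of solutions therefore
has at most one element, which is real. Hence $P_1$ is maximal.

For $n\ge2$ we use the following coordinates near a given figure of $P_n$.
Take an affine chart $\C^n\subset\CP^n$ which contains its marked points, in
which $H$ is defined by the last coordinate $z$, and whose first coordinate is
non-constant on each $\ell_i$. Let $w_i$ be the direction vector of $\ell_i$
with first coordinate $1$, and write $p_j=o+t_jw_i$ for $j\in J_i$. The
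coordinates of $o$, the remaining coordinates of the $w_i$, and the $t_j$ form
a chart of $P_n$. Among them are the slopes $s_i=z(w_i)$, and
\begin{equation}\label{height}
z(p_j)=z(o)+t_js_i\qquad\text{for }j\in J_i.
\end{equation}

\begin{lem}\label{star}
Let $n\ge2$. If the families $P_{n-1}$ are maximal, then so are all the
families $P_n^S$.
\end{lem}
\begin{proof}
We use induction on the dimension of the family. If $S=\{1,\dots,r\}$, then
$P_n^S=P_{n-1}$. Otherwise $P_n^S$ is mobile, and the marked points not
confined to $H$ are the $p_j$ with $j\in J_i$ and $i\notin S$. Since $P_n^S$
is the coordinate subspace on which $z(o)$ and the $s_k$ with $k\in S$ vanish,
we have on it
\begin{equation}\label{f1}
z(p_j)=t_j\,s_i.
\end{equation}
So $D_{p_j}$ is reduced and has two components. The first, where $p_j=o$, is a
family $P_n^S$ with one point fewer. The second is $P_n^{S\cup\{i\}}$. Both
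are maximal by induction, and we conclude by Lemma \ref{cover} and Proposition
\ref{spec}.
\end{proof}

\begin{exa}
Let $r=1$. Taking $\ell_1\cap H$ as a new base point shows that $P_n$ is
covered by a family $P_n^\emptyset$. So $P_n$ is maximal for all $n$, by
induction. This gives Sottile's theorem on lines \cite{S1}.
\end{exa}

\section{Maximality for conics}\label{section: proof}

\subsection{Conics meeting 8 lines in $\CP^3$}
The following classical count is not used in the proof, but it shows the three
cases that will arise. Move three of the eight lines into the plane $H$. A
conic meeting all three passes through a point common to two of them, or lies
in $H$, or breaks into two lines of which one lies in $H$. Accordingly
$$92=3\cdot18+8+30.$$
The middle term is a single conic of multiplicity $8$, and a multiple real
solution need not deform to real ones. This is why we mark points: that conic
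meets each of the three lines twice, so it gives $2^3$ distinct marked conics,
whose reality is part of the induction hypothesis.

\subsection{General case}
From now on $r=2$. The next proof uses Proposition \ref{pairs} on pairs of
lines, which is proved independently in section \ref{section: pairs}.

\begin{prop}\label{conics}
The family $X_n(J)$ is maximal for every $n\ge2$ and every finite set $J$.
\end{prop}
\begin{proof}
We first mark the two points where a conic meets $H$. Let $Y_n$ be the family
of figures made of
\begin{itemize}
\item a line $M\subset H$ with two marked points $b_1,b_2\in M$;
\item a plane $\Pi\supset M$;
\item a conic $C\subset\Pi$ which contains $M$ or cuts out the divisor
$b_1+b_2$ on $M$.
\end{itemize}
Locally in $(M,b_1,b_2,\Pi)$, choose linear forms $y,\beta_1,\beta_2$ on $\Pi$
such that $y$ defines $M$ and $\beta_i$ defines $b_i$ on $M$. The conics
allowed are those with equation
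$$\lambda\,\beta_1\beta_2=y\,\mu,$$
where $\lambda\in\C$, $\mu$ is a linear form on $\Pi$, and
$[\lambda:\mu]\in\CP^3$. So $Y_n$ is a tower of projective bundles over the
Grassmannian of lines in $H$. It is smooth and irreducible, of dimension
$(2n-4)+2+(n-2)+3=3n-1$, and its general conic is smooth. By Example
\ref{exa conics} the family $Y_n(J)$ is irreducible, and it is clearly mobile.
It covers $X_n(J)$, by forgetting $M$, $b_1$ and $b_2$. By Lemma \ref{cover}
it is enough to prove that $Y_n(J)$ is maximal. We do so by induction on $n$,
and for fixed $n$ by induction on $|J|$.

The points $b_1,b_2$ lie in $H$. So by Proposition \ref{spec} we only have to
show that $D_p$ is reduced and maximal for $p=p_j$, $j\in J$. In particular
there is nothing to check when $J$ is empty.

\vspace{1ex}
Suppose first that $J=\{j\}$. On $\Pi$ we have $x_n=s\,y$, where $s$ is a
local function on $Y_n$. The planes containing $M$ form a $\CP^{n-2}$, in
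which $s$ is an equation of the hyperplane $\{\Pi\subset H\}$; for $n=2$ it
does not vanish. Hence
\begin{equation}\label{f2}
x_n(p)=s\,y(p),\qquad\text{and where $y(p)=0$, the condition $p\in C$ reads }
\lambda\,\beta_1(p)\,\beta_2(p)=0.
\end{equation}
For $n\ge3$ the divisor $s=0$ is reduced and irreducible, by Example
\ref{exa conics}. The divisor $y(p)=0$ is the subscheme
$\lambda\beta_1(p)\beta_2(p)=0$ of the $\CP^1$-bundle $\{p\in M\}$ over $Y_n$,
and the three factors define three distinct smooth divisors of this bundle.
Therefore $D_p$ is reduced, and is the union of the loci
$$\{p=b_1\},\qquad\{p=b_2\},\qquad\{\Pi\subset H\},\qquad\{p\in M\subset C\}.$$
The general conic is smooth on the first three, and is a pair of distinct
lines on the last. For arbitrary $J$, the divisor $D_p$ is obtained from this
one by adding the other marked points. By Example \ref{exa conics} it is still
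reduced, and is the union of the same four loci, with the same general conics.

\vspace{1ex}
Each locus is covered by maximal families of dimension
$3n-2+|J|=\dim D_p$.
\begin{itemize}
\item The locus $\{p=b_i\}$ is a copy of $Y_n(J\setminus\{j\})$, which is
maximal by induction on $|J|$.
\item The locus $\{\Pi\subset H\}$ is empty if $n=2$. If $n\ge3$, it is
covered by $X_{n-1}(J')$, where $J'$ indexes $b_1$, $b_2$ and the $p_k$ with
$k\in J$: take for $M$ the line through $b_1$ and $b_2$. This family is
maximal by induction on $n$.
\item The locus $\{p\in M\subset C\}$ is covered by families $P_n^{\{1\}}$:
take $M=\ell_1$ and $C=\ell_1\cup\ell_2$, and let $\Pi$ be the span of $C$.
The points $b_1,b_2,p$ lie on $\ell_1$, and there is one family for each
distribution of the other points between $\ell_1$ and $\ell_2$. These families
are maximal by Proposition \ref{pairs}.
\end{itemize}
So $D_p$ is maximal by Lemma \ref{cover}.
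\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J=\{1,\dots,\gamma\}$. Then $\dim X_n(J)=3n-1+\gamma=\sum l_j$, so the
list in which each $p_j$ appears $l_j$ times is a problem on $X_n(J)$. Given a
real matrix $A$, let $L_j$ be the subspace defined by the $l_j$ rows attached
to $p_j$. Eventually $\omega=\{L_1,\dots,L_\gamma\}$ has the required
codimensions and is generic, since this only excludes a proper algebraic set
of matrices. Eventually also all solutions are real, by Proposition
\ref{conics}, and have a smooth conic, by Lemma \ref{bertini}. Choose $A$ with
these properties. Any conic $C$ meeting all the $L_j$ gives a solution, by a
choice of points $p_j\in C\cap L_j$. Hence $C$ is a smooth real conic with
real points.
\end{proof}

\subsection{Reducible conics}\label{section: pairs}
We keep the notation of section \ref{section: lines}, with $r=2$.

\begin{prop}\label{pairs}
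The families $P_n$ and $P_n^S$ are maximal for every $n\ge2$.
\end{prop}
\begin{proof}
Recall that the families $P_1$ are maximal. By induction on $n$ and Lemma
\ref{star}, we may assume that all the $P_n^S$ are maximal, and it remains to
treat $P_n$.

Let $Q$ be obtained from $P_n$ by adding marked points $b_1\in\ell_1\cap H$
and $b_2\in\ell_2\cap H$. Write $b_i=o+u_iw_i$. By (\ref{height}), the local
equations of $Q$ are
$$-z(o)=u_1s_1=u_2s_2.$$
So in each chart, $Q$ is the product of an affine space and the irreducible
quadric $u_1s_1=u_2s_2$. In particular $Q$ is reduced, and the open set
$\{o\notin H\}$ is dense in it. This set projects isomorphically onto the
corresponding open set of $P_n$. Hence $Q$ is a mobile family which covers
$P_n$, and it is enough to prove that $Q$ is maximal. We use induction on
$|J|$.

The marked points not confined to $H$ are $o$ and the $p_j$. By symmetry we
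may take $j\in J_1$. On $Q$ we have
\begin{equation}\label{f3}
z(o)=-u_1\,s_1,\qquad z(p_j)=(t_j-u_1)\,s_1.
\end{equation}
The divisor $t_j-u_1=0$, where $p_j=b_1$, is a family $Q$ with one point
fewer, so it is reduced, irreducible and maximal. The divisors $u_1=0$ and
$s_1=0$ of the quadric have ideals $(u_1,u_2s_2)$ and $(s_1,u_2s_2)$. They are
reduced, with components
$$\{u_1=u_2=0\},\quad\{u_1=s_2=0\}\qquad\text{and}\qquad
\{s_1=u_2=0\},\quad\{s_1=s_2=0\}.$$
On each of these $o$ lies in $H$; the equation $u_i=0$ says that $b_i=o$, and
$s_i=0$ says that $\ell_i\subset H$. So the four components are families
$P_n^\emptyset$, $P_n^{\{2\}}$, $P_n^{\{1\}}$ and $P_n^{\{1,2\}}$, which are
maximal. By (\ref{f3}) and Lemma \ref{cover}, the divisors $D_o$ and $D_{p_j}$
are reduced and maximal. Proposition \ref{spec} now shows that $Q$ is maximal.
\end{proof}

\end{document}
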